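\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title[An approximate version of Burr's conjecture]{An approximate version of
Burr's conjecture: colouring almost all vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr conjectured in 1980 that a digraph which omits some oriented tree on $n$
vertices can be properly coloured with $2n-3$ colours. For tournaments this is
Sumner's conjecture. We prove that $(2+o(1))n$ colours suffice for all but an
$o(1)$ proportion of the vertices, with no assumption on the tree or on the
digraph. It follows that any digraph with independence number $\alpha$ and at
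least $(2+o(1))\alpha n$ vertices contains every oriented tree on $n$ vertices,
uniformly in $\alpha$. In both statements the constant $2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

The chromatic number $\chi(D)$ and the independence number $\alpha(D)$ of a
digraph $D$ are those of its underlying graph. A central problem on oriented
trees is the following conjecture of Burr.

\begin{conj}[\cite{Burr}]\label{burr}
For $n\ge2$, every digraph $D$ with $\chi(D)\ge 2n-2$ contains every oriented
tree on $n$ vertices.
\end{conj}

The special case in which $D$ is a tournament is Sumner's conjecture from 1971.
This case was settled asymptotically by K\"uhn, Mycroft and Osthus, by means of
the regularity lemma and a decomposition of tournaments into robust outexpanders.

\begin{theo}[\cite{KMO1}]\label{kmo}
If $\eps>0$ and $n$ is sufficiently large, then every tournament on at least
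$(2+\eps)n$ vertices contains every oriented tree on $n$ vertices.
\end{theo}

The same authors went on to prove Sumner's conjecture for large $n$~\cite{KMO2}.
Benford and Montgomery~\cite{BM} refined Theorem~\ref{kmo} by taking the number
of leaves into account, and Ai and Lian~\cite{AL} showed that
$\lceil(18n-23)/7\rceil$ vertices suffice for every $n\ge 2$.

Much less is known once the host is not a tournament. Burr~\cite{Burr} showed
that chromatic number $(n-1)^2$ is enough. Addario-Berry, Havet, Linhares Sales,
Reed and Thomass\'e~\cite{AHLRT} reduced this to $\binom n2+1$, and Bessy,
Gon\c{c}alves and Reinald~\cite{BGR} to $O(n^{3/2})$. Recently Fan, Lu and Chen
came within a logarithmic factor of the conjecture.

\begin{theo}[\cite{FLC}]\label{flc}
For $n\ge2$, every digraph $D$ with $\chi(D)\ge 31\log_2(n!)$ contains every
oriented tree on $n$ vertices.
\end{theo}

Conjecture~\ref{burr} is also known for some special trees. These include
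directed paths (by the Gallai--Roy theorem), paths with two blocks~\cite{AHT},
and antidirected trees~\cite{RS,SSW}.

We prove an approximate version of Conjecture~\ref{burr} which applies to all
trees and all digraphs. The number of colours is asymptotically the conjectured
one, but a vanishing proportion of the vertices is left uncoloured.

\begin{theo}\label{main}
There exists $n_0$ such that the following holds. Let $T$ be an oriented tree on
$n\ge n_0$ vertices, and let $D$ be a digraph which contains no copy of $T$. Then
there is a set $X\subseteq V(D)$ with
$$|X|\le n^{-1/30}|D| \qquad\text{and}\qquad \chi(D-X)\le (2+n^{-1/30})n.$$
\end{theo}

Note that $|D|$ may be arbitrarily large compared to $n$, and that $D$ may be
sparse. We record three consequences in which no exceptional set appears.

\begin{cor}\label{cor}
For every $\eps>0$ there exists $n_0$ such that every oriented tree $T$ on
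$n\ge n_0$ vertices has the following properties.
\begin{enumerate}
\item Every non-empty digraph $D$ with $|D|\ge(2+\eps)\alpha(D)n$ contains $T$.
\item Every digraph $D$ with $\chi(D)\ge(2+\eps)n$ and $|D|\le n^{41/40}$
contains $T$.
\item For every $q\ge1$, every $q$-edge-coloured tournament on at least
$((2+\eps)n)^q$ vertices contains a monochromatic copy of $T$.
\end{enumerate}
\end{cor}

Theorem~\ref{kmo} is the case $\alpha(D)=1$ of part~(1). Part~(3) makes explicit
the bound $c_qn^q$ of Buci\'c, Letzter and Sudakov~\cite{BLS}.

The constant $2$ cannot be lowered in Theorem~\ref{main} or in parts (1) and (2)
of the corollary. Indeed, let $D$ be the disjoint union of $a\ge1$ regular
tournaments on $2n-3$ vertices. All outdegrees equal $n-2$, so $D$ omits the
out-star on $n$ vertices. However, $|D|=(2n-3)\alpha(D)$, and deleting
$\delta|D|$ vertices leaves a digraph of chromatic number at least
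$(1-\delta)(2n-3)$.

We are not able to dispense with the set $X$ in general: our argument bounds its
size but not its chromatic number. So Theorem~\ref{main} does not imply that
$\chi(D)\le(2+o(1))n$ for every digraph $D$ which omits $T$.

The proof does not use the regularity lemma or any of the results quoted above.
Its only external tools are Brouwer's fixed point theorem and Chernoff's
inequality.

\subsection{Outline of the proof}

We take $T$ apart by repeatedly deleting either many leaves or a pendant path.
Whenever $k$ vertices are deleted from $T$, we remove from $D$ a set $K$ inside
which the deleted part can be attached to any copy of the remaining tree in
$D-K$. We need almost all of $K$ to be colourable with about $2k$ colours. Since
$D$ omits $T$, nothing is left of $D$ once $T$ has shrunk to one vertex, and so
we will have coloured almost all of $D$.

This scheme was used, one leaf at a time, in~\cite{AHLRT} for acyclic digraphs
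and in~\cite{FLC} for arbitrary digraphs. A single leaf may cost
$\Omega(\log n)$ colours~\cite{FLC}. In Section~\ref{sec:stars} we observe that
the fixed point argument of~\cite{FLC} gives the right cost when many leaves are
deleted together. The main difficulty therefore lies with long pendant paths.

To deal with a path, we first find a small set $Z$ in which every remaining
vertex has a suitable neighbour. We then grow paths from all the vertices of $Z$
simultaneously, and amalgamate two of them whenever they can move to a common
vertex. The ends of the paths which cannot be amalgamated span so few edges that
two new colours per step suffice. Each amalgamation leaves a bounded number of
vertices uncoloured, and there are fewer than $|Z|$ amalgamations.

We must also ensure that the paths do not run into themselves. For directed paths
this is done in Section~\ref{sec:stars}, using the levels of a spanning forest.
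For paths which change direction often we use large degrees instead
(Section~\ref{sec:extend}). This forces us to abandon vertices of small degree at
each step, and colouring these one step at a time would be far too expensive. In
Section~\ref{sec:paths} we show that, because the direction keeps changing, all
the abandoned vertices together need very few colours. We then combine the two
methods to handle an arbitrary oriented path. Theorem~\ref{main} is deduced in
Section~\ref{sec:proof}.

\section{Definitions}

\subsection{Notation}

Digraphs are finite and have no loops or parallel edges, although both $u\to v$
and $v\to u$ are allowed. We write $|D|$ for the number of vertices of $D$.
Throughout, we work in a fixed digraph $D$, and for $S\subseteq V(D)$ we
abbreviate $\chi(D[S])$ to $\chi(S)$.

A \emph{sign} is an element $\sigma\in\{+,-\}$. A \emph{$\sigma$-neighbour} of
$v$ is an outneighbour of $v$ if $\sigma=+$ and an inneighbour if $\sigma=-$. The
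number of $\sigma$-neighbours of $v$ in $S$ is denoted by $d^\sigma(v,S)$. A
\emph{pattern} of length $k$ is a sequence $\pi=(\pi_1,\dots,\pi_k)$ of signs. It
is \emph{constant} if all its signs are equal. A \emph{$\pi$-path} is a sequence
$v_0,\dots,v_k$ of distinct vertices in which each $v_i$ with $i\ge1$ is a
$\pi_i$-neighbour of $v_{i-1}$. A set $K\subseteq U$ is \emph{$\pi$-absorbing in
$U$} if every $v\in U\sm K$ is the first vertex of a $\pi$-path whose other
vertices lie in $K$.

A set $S$ is \emph{$(q,x)$-colourable} if there is a set $X\subseteq S$ with
$|X|\le x$ and $\chi(S\sm X)\le q$. The union of a $(q,x)$-colourable set and a
$(q',x')$-colourable set is $(q+q',x+x')$-colourable.

From now on $s$ is an integer which exceeds a sufficiently large absolute
constant, and
$$b:=s^3,\qquad d:=b^6=s^{18}.$$

\subsection{Probabilistic estimates}

We use Chernoff's inequality in the following standard form.

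\begin{prop}[see \cite{JLR}, Section 2.1]\label{chernoff}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables, and let
$0<\eps\le1$. If $\mathbb EX\le\mu$ then
$\mathbb P(X\ge(1+\eps)\mu)\le e^{-\eps^2\mu/3}$. If $\mathbb EX\ge\mu$ then
$\mathbb P(X\le(1-\eps)\mu)\le e^{-\eps^2\mu/2}$.
\end{prop}

\subsection{Basic colouring properties}

\begin{prop}\label{degen}
A graph which has an orientation with all outdegrees at most $r$ has chromatic
number at most $2r+1$. In particular, if $\sigma$ is a sign and
$d^\sigma(v,S)\le r$ for every $v\in S$, then $\chi(S)\le2r+1$.
\end{prop}

\begin{proof}
Every subgraph has average degree at most $2r$, so we may colour greedily.
\end{proof}

A \emph{spanning in-forest} of $D$ assigns to some of the vertices $v$ a
\emph{parent}, which is an outneighbour of $v$, in such a way that repeatedly
passing to the parent always leads to a vertex with no parent. The \emph{level}
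$\lambda(v)$ is the number of vertices in this sequence, including $v$. The next
fact underlies a well-known proof of the Gallai--Roy theorem (see~\cite{AHT,EK}).

\begin{prop}\label{forest}
Every digraph has a spanning in-forest in which adjacent vertices of the digraph
have different levels.
\end{prop}

\begin{proof}
Maximise the sum of the levels. If $u\to v$ and $\lambda(u)=\lambda(v)$, then $v$
is not a descendant of $u$, and making $v$ the parent of $u$ increases the sum.
\end{proof}

\section{Absorbing sets for leaves and for directed paths}\label{sec:stars}

\subsection{Leaves}

The proof of the first lemma follows Fan, Lu and Chen~\cite{FLC} in rounding a
fixed point at random.

\begin{lemma}\label{leaves}
Let $0<\eps\le1$, let $M$ be a positive integer, let $\sigma$ be a sign and let
$U\subseteq V(D)$. Then there is a
$\big(2(1+\eps)^2M+1,\;2e^{-\eps^2M/4}|U|\big)$-colourable set $K\subseteq U$
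such that $d^\sigma(v,K)\ge M$ for every $v\in U\sm K$.
\end{lemma}

\begin{proof}
Let $\mu=(1+\eps)M$. For $p\in[0,1]^U$ and $v\in U$, let $w_p(v)$ be the sum of
$p(u)$ over the $\sigma$-neighbours $u\in U$ of $v$. By Brouwer's theorem there
is some $p\in[0,1]^U$ such that
$$p(v)=\min\big\{1,\max\{0,\,p(v)+\mu-w_p(v)\}\big\}\qquad\text{for all }v\in U.$$
Thus $w_p(v)\ge\mu$ whenever $p(v)<1$, and $w_p(v)\le\mu$ whenever $p(v)>0$.

Form $K_0$ by including each $v\in U$ independently with probability $p(v)$. Call
$v$ \emph{bad} if either $v\notin K_0$ and $d^\sigma(v,K_0)<M$, or $v\in K_0$ and
$d^\sigma(v,K_0)>(1+\eps)\mu$. The first alternative requires $p(v)<1$ and the
second requires $p(v)>0$. So by Proposition~\ref{chernoff} each has probability
at most $e^{-\eps^2M/4}$. Fix an outcome in which the set $X$ of bad vertices has
size at most $2e^{-\eps^2M/4}|U|$, and let $K=K_0\cup X$. Every vertex of
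$U\sm K$ has at least $M$ $\sigma$-neighbours in $K$, and
$\chi(K\sm X)\le2(1+\eps)\mu+1$ by Proposition~\ref{degen}.
\end{proof}

If one neighbour is enough, then it can be found in a small part of $K$.

\begin{lemma}\label{thin}
For any sign $\sigma$ and any $U\subseteq V(D)$ there are sets
$Z\subseteq K\subseteq U$ such that every vertex of $U\sm K$ has a
$\sigma$-neighbour in $Z$, $|Z|\le3|K|/s$, and $K$ is
$(9s^2,\,4e^{-s}|U|)$-colourable.
\end{lemma}

\begin{proof}
Lemma~\ref{leaves} with $\eps=1$ and $M=s^2$ gives a set $K'$ which is
$(9s^2,e^{-s}|U|)$-colourable. Include each vertex of $K'$ in $Z$ independently
with probability $1/s$, and let $X$ consist of those vertices of $U\sm K'$ which
have no $\sigma$-neighbour in $Z$. Then $\mathbb E|Z|=|K'|/s$ and
$\mathbb E|X|\le e^{-s}|U|$. By Markov's inequality, in some outcome neither set
exceeds three times its expected size. Take $K=K'\cup X$.
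\end{proof}

\subsection{Directed paths}

We now treat constant patterns. The device of reducing levels modulo a fixed
number comes from the work on paths with two blocks in~\cite{AHT,EK}.

\begin{lemma}\label{directed}
Let $\pi$ be a constant pattern of length $\ell\ge1$ and let $U\subseteq V(D)$.
Then there is a set $K$ which is $\pi$-absorbing in $U$ and
$\big(2\ell+9s^2,\;6|K|/s+4e^{-s}|U|\big)$-colourable.
\end{lemma}

\begin{proof}
By reversing all edges if necessary, we may assume that $\pi=(+,\dots,+)$. Apply
Proposition~\ref{forest} to $D[U]$. The \emph{residue} of a vertex is its level
modulo $\ell$. For $1\le t\le\ell$, let $L_t$ be the set of vertices of level $t$
which have no outneighbour in $U$ with the same residue. Let $L_t=\emptyset$ for
$t>\ell$, and let $L=\bigcup_tL_t$. Apply Lemma~\ref{thin} to $U\sm L$ with
$\sigma=+$ to obtain sets $Z\subseteq K'$. We shall find a directed path on
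$\ell$ vertices starting at each $z\in Z$.

If $\lambda(z)>\ell$, let $z'=z$. Otherwise, since $z\notin L$, we may choose an
outneighbour $z'$ of $z$ with the same residue. As adjacent vertices have
different levels, $\lambda(z')>\ell$ in both cases. Let $t(z)$ be the element of
$\{\ell+1,\dots,2\ell\}$ which is congruent to $\lambda(z')$ modulo $\ell$.

We move tokens around $D[U]$. Whenever several tokens meet at a vertex, all but
one of them disappear, and we say that the survivor \emph{replaces} the others.
At each of the times $t=2\ell,2\ell-1,\dots,1$ in turn, take the following steps.
\begin{enumerate}
\item Place a token on $z'$ for each $z\in Z$ with $t(z)=t$.
\item For as long as possible, move a token from its vertex to an outneighbour
which either is occupied or lies in $L_t$. Call such a move a \emph{jump}. A
token which jumps to an occupied vertex is replaced by the token already there.
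\item Let $X_t$ be the set of occupied vertices. If $t>1$, move every token to
the parent of its vertex.
\end{enumerate}
At time $t$ every occupied vertex $v$ satisfies $\lambda(v)\equiv t\pmod\ell$ and
$\lambda(v)\ge t$, so the parents needed in (3) exist.

A token jumps to an occupied vertex at most once. After it has jumped to an
unoccupied vertex of $L_t$, its level equals the current time for as long as it
survives. Since adjacent vertices have different levels, it cannot make a second
jump of this kind. So there are at most $2|Z|$ jumps altogether.

For $z\in Z$, consider the directed walk which starts at $z$, moves to $z'$ if
$z'\ne z$, and then follows the token placed on $z'$ and its successive
replacements. It visits at least one vertex at each of the times $t(z),\dots,1$.
We claim that its first $\ell$ vertices are distinct. Counting $z$ as visited at
time $t(z)$, they are visited during at most $\ell$ consecutive times. So two of
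them which are visited at different times have different residues. A vertex which
is vacated by a jump at time $t$ has an outneighbour with the same residue. Hence
it is not in $L_t$, and it remains unoccupied for the rest of step (2). Thus the
token does not visit any vertex twice at the same time. Finally, if $z\ne z'$
then $\lambda(z)\le\ell<t(z)$, so no token visits $z$ at time $t(z)$. This proves
the claim.

Let $K$ consist of $L\cup K'$ and all the vertices visited by tokens. Every
vertex of $U\sm K$ has an outneighbour in $Z$, so $K$ is $\pi$-absorbing in $U$.
Each set $X_t\cup L_t$ is independent: an edge inside it cannot start in $X_t$,
since no jump was available at the end of step (2), and it cannot start in $L_t$,
by the definition of $L_t$. Every vertex of $K$ lies in $K'$, or lies in one of
these $2\ell$ independent sets, or was vacated by a jump. Since
$2|Z|\le6|K|/s$, the lemma follows.
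\end{proof}

\section{Extending many paths with few colours}\label{sec:extend}

\subsection{Introduction}

The aim of this section is to prove the following lemma. Its hypothesis makes it
easy to find a path from any single vertex of $Z$. The point is that the paths
can be chosen so that their union is nearly $2b$-colourable. We index the signs
by the number of steps which remain to be taken.

\begin{lemma}\label{window}
Let $\sigma_1,\dots,\sigma_b$ be signs, and let $R_0,\dots,R_b\subseteq V(D)$
satisfy $d^{\sigma_t}(v,R_{t-1})\ge d$ for all $1\le t\le b$ and $v\in R_t$. Call
$v\in R_t$ \emph{$t$-anchored} if $d^{\sigma_t}(v,R_{t-1}\cap R_0)\ge d$. Let
$Z\subseteq R_b$, and suppose that every $z\in Z$ either is $b$-anchored or has a
$(b-1)$-anchored $\sigma_b$-neighbour.

Then there is a $(2b,\;8|Z|+|K|/s)$-colourable set
$K\subseteq R_0\cup\dots\cup R_b$ which contains, for every $z\in Z$, a
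$(\sigma_b,\dots,\sigma_1)$-path from $z$ to a vertex of $R_0$.
\end{lemma}

We first deal with the case in which the sets are nested.

\subsection{Nested sets}

\begin{lemma}\label{bundles}
Let $\sigma_1,\dots,\sigma_{b-2}$ be signs, and let
$Q_0\supseteq\dots\supseteq Q_{b-2}$ be sets of vertices such that
$d^{\sigma_t}(v,Q_{t-1})\ge10b^2$ for all $1\le t\le b-2$ and $v\in Q_t$. Suppose
that we are given $p$ oriented paths, not necessarily disjoint, each of which has
three vertices and ends in $Q_{b-2}$. Then each can be extended, as a path, by
$b-2$ vertices of $Q_0$ following the pattern $(\sigma_{b-2},\dots,\sigma_1)$, in
such a way that the set of all vertices on the extended paths is
$(2b-4,\,8p)$-colourable.
\end{lemma}

\begin{proof}
We keep the paths partitioned into \emph{bundles}. The paths of a bundle have the
same last vertex, called its \emph{head}, and are always extended together. A
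bundle is \emph{small} if it has fewer than $b$ paths, and \emph{large}
otherwise. Initially each path forms a bundle on its own. We shall only
amalgamate pairs of small bundles, so the paths of any bundle contain at most
$2b(b+1)\le4b^2$ vertices between them.

The paths are extended in rounds $t=b-2,\dots,1$. At the start of round $t$ all
heads lie in $Q_t$. An \emph{option} for a bundle in this round is a
$\sigma_t$-neighbour of its head which lies in $Q_{t-1}$ and on none of its
paths. Every bundle has an option, and any two bundles with the same head have a
common option.

Every vertex on the paths is \emph{coloured}, \emph{discarded} or \emph{open}.
Discarding a vertex is permanent and overrides its previous status. Every open
vertex is either \emph{fresh} or \emph{postponed}. To begin, we discard all the
vertices of the given paths. The following properties will hold between rounds.
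\begin{itemize}
\item[(a)] Every open vertex is a head, and the heads of the large bundles are
discarded.
\item[(b)] A fresh vertex is the head of every bundle which contains it, and the
postponed vertices form an independent set.
\item[(c)] A bundle whose head is open contains no other open vertex.
\end{itemize}
Round $t$ consists of three steps.

\smallskip\noindent\emph{Step 1.}
Choose a maximal collection of disjoint pairs of small bundles such that each
pair has a common option. Extend each pair to a common option and amalgamate it,
discarding the two old heads and the new head. Extend each bundle which was large
at the start of the round to an option, and discard its new head.

Call the remaining bundles \emph{free}. By maximality, no two free bundles have a
common option, and so they have distinct heads. Let $X$ be the set of vertices
which are still open. By (a), each $u\in X$ is the head of a unique free bundle.

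\smallskip\noindent\emph{Step 2.}
Let $H$ be the digraph on $X$ which has an edge from $u$ to $v$ whenever $v$ is a
$\sigma_t$-neighbour of $u$. It has the same underlying graph as $D[X]$. If $uv$
is an edge of $H$, then $v\in Q_t\subseteq Q_{t-1}$, so (c) shows that $v$ is an
option for the free bundle with head $u$. Therefore every vertex of $H$ has
indegree at most one.

It follows that the directed cycles of $H$ (including those of length two) are
disjoint, that no edge joins two of them, and that deleting one vertex from each
of them leaves a forest. By (b), each directed cycle contains a fresh vertex.
Choose one such vertex on each directed cycle and declare it postponed. Properly
colour all the other vertices of $X$ with two new colours.

\smallskip\noindent\emph{Step 3.}
Extend each free bundle whose head lies on a directed cycle of $H$ to the next
vertex of that cycle. Extend every other free bundle to any option. Vertices
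which appear on the paths for the first time in this step are declared fresh.

\smallskip
Each vertex postponed in Step~2 becomes a head in Step~3, so (a) and (b) are
preserved. To check (c), suppose that a bundle now contains an open vertex $v$
other than its head. Then $v$ was postponed in this round, so at the start of the
round it was fresh. By (b), it was then the head of this bundle (or of one of the
two bundles from which this one was formed). As $v$ was not discarded, the bundle
was free. So it has moved to the next vertex on the cycle through $v$. That
vertex was coloured in Step~2, and hence (c) holds.

After the last round we discard the open vertices, of which there are at most $p$
by (a). At most $3p$ vertices were discarded at the beginning, and at most $3p$
in amalgamations. There are at most $p/b$ large bundles, so their extensions
account for at most $p$ further discarded vertices. All the other vertices are
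properly coloured with $2(b-2)$ colours.
\end{proof}

\subsection{Proof of Lemma~\ref{window}}

Let $Q_0=R_0$, and for $1\le t\le b-1$ let
$$Q_t=\{v\in Q_{t-1}: d^{\sigma_t}(v,Q_{t-1})\ge10b^2\}.$$
By Proposition~\ref{degen} we have $\chi(Q_{t-1}\sm Q_t)\le20b^2$ for each $t$.
So $L:=Q_0\sm Q_{b-1}$ contains an independent set $I$ with $|L|\le20b^3|I|$.

For each $z\in Z$ we choose a path $P_z$ as follows. If $z$ is $b$-anchored, then
$P_z$ consists of $z$ alone and we set $t(z)=b$. Otherwise $P_z$ consists of $z$
followed by a $(b-1)$-anchored $\sigma_b$-neighbour, and we set $t(z)=b-1$. Let
$O_z$ be the set of $\sigma_{t(z)}$-neighbours of the last vertex of $P_z$ which
lie in $R_{t(z)-1}\cap R_0$ but not on $P_z$. Then $|O_z|\ge d/2$. Let $Z_1$
consist of those $z$ for which $O_z$ meets $Q_{b-1}$, and let $Z_2=Z\sm Z_1$.

For $z\in Z_1$, extend $P_z$ to a vertex of $O_z\cap Q_{b-1}$. If $t(z)=b$,
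extend it once more, to a $\sigma_{b-1}$-neighbour in $Q_{b-2}\sm\{z\}$. In both
cases we obtain a $(\sigma_b,\sigma_{b-1})$-path which ends in $Q_{b-2}$.
Lemma~\ref{bundles} completes these paths in such a way that their union $K_1$ is
$(2b-4,8|Z_1|)$-colourable.

For $z\in Z_2$ we have $O_z\subseteq L$. We split $Z_2$ into groups, treating the
two values of $t(z)$ separately. While some vertex belongs to $O_z$ for $b$
ungrouped vertices $z$, make these $b$ vertices into a group and extend their
paths to that vertex. By double counting, at most $2b|L|/d$ ungrouped vertices
remain for each value of $t(z)$. Make each of these into a group on its own, and
extend its path to any vertex of $O_z$. There are at most $|Z_2|/b+4b|L|/d$
groups.

The paths of a group with $t(z)=t$ now end at a common vertex of $R_{t-1}$. Since
$d>3b$, we may extend them together, greedily, through $R_{t-2},\dots,R_0$, while
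avoiding all the vertices already used by that group. The union $K_2$ of the
resulting paths satisfies
$$|K_2|\le2|Z_2|+b\Big(\frac{|Z_2|}b+\frac{4b|L|}d\Big)
\le3|Z_2|+\frac{80|I|}b\le3|Z_2|+\frac{|I|}s.$$
So $K=K_1\cup K_2\cup I$ is as required: we delete $K_2$ and spend one extra
colour on $I$.\qed

\section{Absorbing sets for arbitrary paths}\label{sec:paths}

\subsection{Introduction}

In this section we remove the assumption in Lemma~\ref{directed} that the pattern
is constant.

\begin{lemma}\label{path}
Let $\pi$ be a pattern of length $k$, where $1\le k\le s^{27}$, and let
$U\subseteq V(D)$. Then there is a set $K$ which is $\pi$-absorbing in $U$ and
$$\big((2+27/s)k+s^{22},\;25|K|/s+4ke^{-s}|U|\big)\text{-colourable}.$$
\end{lemma}

We shall cut $\pi$ into pieces, and handle each piece by Lemma~\ref{directed} or
Lemma~\ref{window}. First we define the sets to which Lemma~\ref{window} will be
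applied, and show that the vertices which drop out of them need few colours.

\subsection{The abandoned vertices}\label{subsec:abandoned}

Let $\sigma_1,\dots,\sigma_\tau$ be signs, and let
$U\supseteq A_1\supseteq\dots\supseteq A_\tau$. Put $R_0=B_0=Y_0=U$, and for
$t=1,\dots,\tau$ define
\begin{align*}
C_t&=\begin{cases}R_{t-1}&\text{if $t=1$ or $\sigma_t=\sigma_{t-1}$,}\\
Y_{t-1}\cup B_{t-1}&\text{otherwise,}\end{cases}\\
R_t&=\{v\in A_t: d^{\sigma_t}(v,C_t\cap A_t)\ge d\},\\
B_t&=\{v\in A_t: d^{\sigma_t}(v,Y_{t-1}\cap A_t)\ge d\},\\
Y_t&=Y_{t-1}\cap R_t.
\end{align*}
These sets do not depend on $A_{t+1},\dots,A_\tau$. We have
$Y_t=R_0\cap\dots\cap R_t$, and induction on $t$ gives
\begin{equation}\label{eq:incl}
Y_{t-1}\cup B_{t-1}\subseteq C_t\subseteq R_{t-1}
\qquad\text{and}\qquad B_t\subseteq R_t.
\end{equation}

\begin{lemma}\label{abandoned}
Suppose that $\tau\ge2$ and that no $b+1$ consecutive signs among
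$\sigma_1,\dots,\sigma_\tau$ are equal. Then
$\chi(A_\tau\sm Y_\tau)\le18bd\lceil\log_2\tau\rceil^2$.
\end{lemma}

\begin{proof}
Let $J=A_\tau\sm Y_\tau$, and note that $J\subseteq A_t$ for every $t$. For
$v\in J$, let $h(v)$ be the least $t$ with $v\notin R_t$. Call a set $S$
\emph{sparse} if there is a sign $\sigma$ such that $d^\sigma(v,S)<d$ for all
$v\in S$. The set $\{v\in J:h(v)=t\}$ lies in $Y_{t-1}\subseteq C_t$ and is
disjoint from $R_t$, so it is sparse.

For $j\ge1$, let $S_j$ consist of those $v\in J$ with $h(v)\le j$ which are
adjacent to at least $2d$ vertices $w\in J$ with $h(w)>j$.

\smallskip\noindent\textbf{Claim.} \emph{Each $S_j$ can be partitioned into at
most $2b$ sparse sets.}

\smallskip\noindent\textbf{Proof of Claim.}
We may assume that $j<\tau$, as otherwise $S_j$ is empty. For each $v\in S_j$
choose a sign $\sigma(v)$ such that $v$ has at least $d$ $\sigma(v)$-neighbours
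in $J\cap Y_j$. Then
\begin{equation}\label{eq:half}
v\in B_t\subseteq R_t\quad\text{whenever $1\le t\le j$ and $\sigma_t=\sigma(v)$.}
\end{equation}
Define the \emph{position} of $t$ to be the largest $i\le t$ such that
$\sigma_{t-i+1}=\dots=\sigma_t$. This lies between $1$ and $b$. Among all
$t\le j$ with $v\notin R_t$, choose one, $t(v)$, whose position $i(v)$ is as
small as possible. Partition $S_j$ according to the pair $(\sigma(v),i(v))$.

Let $v$ and $w$ lie in the part indexed by $(\sigma,i)$, and let $t=t(v)$. By
\eqref{eq:half} we have $\sigma_t=-\sigma$. We show that $w\in C_t$. This is
clear if $t=1$. If $i\ge2$, then $t-1$ has position $i-1<i(w)$, so
$w\in R_{t-1}=C_t$. If $i=1$ and $t\ge2$, then $\sigma_{t-1}=\sigma$, so
$w\in B_{t-1}\subseteq C_t$ by \eqref{eq:half} and \eqref{eq:incl}. Thus the
whole part lies in $C_t\cap A_t$. Since $v\notin R_t$, it follows that $v$ has
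fewer than $d$ $(-\sigma)$-neighbours in this part. This proves the claim.

\smallskip
Fix such a partition of each $S_j$, with the parts numbered from $1$ to $2b$. Let
$r=\lceil\log_2\tau\rceil$. By the \emph{digits} of $v\in J$ we mean the $r$
binary digits of $h(v)-1$, with the most significant first. If the $a$th digit of
$v$ is $0$, let $j_a(v)-1$ be the number obtained by replacing all later digits
by $1$. Then $h(v)\le j_a(v)$, whereas $h(w)>j_a(v)$ for every $w\in J$ whose
digits first differ from those of $v$ in place $a$.

We give each $v\in J$ a label. Suppose that there is an $a$ such that the $a$th
digit of $v$ is $0$ and $v\in S_{j_a(v)}$. Then the label of $v$ consists of the
least such $a$ together with the number of the part of $S_{j_a(v)}$ which
contains $v$. Otherwise the label of $v$ is $\infty$. There are at most
$2br+1\le3br$ labels, so it is enough to colour the set $F$ of vertices with a
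given label using $6dr$ colours.

If the label is finite and has first entry $a$, divide $F$ into cells according
to the first $a$ digits. If the label is $\infty$, divide $F$ into cells
according to all $r$ digits. In either case every cell is sparse. So the edges of
the underlying graph inside the cells can be oriented with all outdegrees less
than $d$.

Now let $v,w\in F$ be adjacent vertices in different cells. Suppose that their
digits first differ in place $a'$, where $v$ has the digit $0$, and orient this
edge from $v$ to $w$. If the label is finite then $a'<a$, since both vertices
have the digit $0$ in place $a$. So in either case $v\notin S_{j_{a'}(v)}$, and
hence for given $v$ and $a'$ there are fewer than $2d$ such vertices $w$. All
outdegrees are therefore less than $d+2dr\le3dr$, and Proposition~\ref{degen}
gives $\chi(F)\le6dr$.
\end{proof}

\subsection{Proof of Lemma~\ref{path}}

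A \emph{window} is a segment of $b+1$ consecutive signs of $\pi$ whose second and
third signs differ. Scanning $\pi$ from left to right, repeatedly select the
first window which starts after the end of the previously selected one. If a
segment of $b+1$ signs starts at an uncovered place, then its second and third
signs are equal. So the gap before each selected window splits into at most two
constant patterns. Similarly, the final gap (which is all of $\pi$ if there is no
window) splits into at most $b$ constant patterns. We have thus cut $\pi$ into at
most $\min\{k,\,3k/b+b\}$ \emph{pieces}, each of which is a selected window or is
constant.

Delete the first sign of each selected window, concatenate what remains of these
windows, and read the result from right to left. Call this sequence
$\sigma_1,\dots,\sigma_\tau$. The $j$th window from the right then consists of
one sign followed by $\sigma_{jb},\sigma_{jb-1},\dots,\sigma_{(j-1)b+1}$. As
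$\sigma_{jb}\ne\sigma_{jb-1}$ for every $j$, no $b+1$ consecutive signs of the
sequence are equal.

We process the pieces from right to left. Along the way we choose the sets $A_t$,
and these determine $R_t$, $B_t$ and $Y_t$ as in Section~\ref{subsec:abandoned}.
We also maintain a set $A$ of unused vertices, which is initially $U$. If the
processed part of $\pi$ is $\pi'$ and includes $j$ selected windows, then we
write $R=R_{jb}\cap A$, and we ensure that the following holds.
\begin{itemize}
\item[$(\dagger)$] Every $v\in R$ is the first vertex of a $\pi'$-path whose
other vertices lie in $U\sm A$.
\end{itemize}
This is trivial at the start. For each piece we now find a set $K^*\subseteq A$
and remove it from $A$.

\smallskip
\emph{Case 1: the piece is constant.} Let $K^*$ be obtained by applying
Lemma~\ref{directed} to this piece and the set $R$. Each $v\in R\sm K^*$ starts a
path which follows the piece, has its other vertices in $K^*$, and so ends in
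$R$. We continue this path by $(\dagger)$. So $(\dagger)$ is preserved.

\smallskip
\emph{Case 2: the piece is the $(j+1)$st window from the right.} Let $u=(j+1)b$,
and set $A_t=A$ for all $jb<t\le u$. Apply Lemma~\ref{thin} to $R_u$ and the
first sign of the window to obtain $Z\subseteq K'\subseteq R_u$.

We wish to apply Lemma~\ref{window} to $Z$, the sets $R,R_{jb+1},\dots,R_u$ and
the signs $\sigma_{jb+1},\dots,\sigma_u$. The degree condition holds by
\eqref{eq:incl}. To check the condition on anchored vertices, let $z\in Z$. Since
$\sigma_u\ne\sigma_{u-1}$, the vertex $z$ has at least $d$ $\sigma_u$-neighbours
in $Y_{u-1}\cup B_{u-1}$. If one of them lies in $B_{u-1}$, then this neighbour
is anchored, because $Y_{u-2}\cap A\subseteq R_{u-2}\cap R$. Otherwise $z$ itself
is anchored, because $Y_{u-1}\subseteq R_{u-1}\cap R$. So Lemma~\ref{window}
provides a set $K''\subseteq A$, and we let $K^*=K'\cup K''$.

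Each $v\in R_u\sm K^*$ has a neighbour in $Z$ of the required sign. From there we
can follow the rest of the window inside $K''$ to a vertex of $R$, and then
continue by $(\dagger)$. So $(\dagger)$ is again preserved.

\smallskip
In Case~2 we have $8|Z|+|K''|/s\le25|K^*|/s$. So in both cases, if the piece has
length $\ell$ then $K^*$ is
$\big(2\ell+9s^2,\;25|K^*|/s+4e^{-s}|U|\big)$-colourable.

When all the pieces have been processed, let $K=U\sm R$. By $(\dagger)$, this set
is $\pi$-absorbing in $U$. It is the disjoint union of the sets $K^*$ and the set
$A\sm R$. The latter is empty if there are no windows. Otherwise it is contained
in $A_\tau\sm Y_\tau$, and as $\tau\le s^{27}$, Lemma~\ref{abandoned} gives
$$\chi(A\sm R)\le18s^{21}\lceil27\log_2s\rceil^2\le s^{22}/2.$$
Hence, after deleting at most $25|K|/s+4ke^{-s}|U|$ vertices, we can colour $K$
with at most
$$2k+9s^2\Big(\frac{3k}b+b\Big)+\frac{s^{22}}2\le\Big(2+\frac{27}s\Big)k+s^{22}$$
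colours.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Taking the tree apart}

Let $s=\lfloor n^{1/26}\rfloor$. As $n\ge n_0$, we may assume that $s$ is large
and that $s^{26}\le n\le s^{27}$. We construct trees
$T=T_0\supset T_1\supset\dots\supset T_m$ and sets
$V(D)=U_0\supseteq U_1\supseteq\dots\supseteq U_m$ such that $D[U_i]$ contains no
copy of $T_i$. We write $K_i=U_i\sm U_{i+1}$ and $k_i=|T_i|-|T_{i+1}|$.

For as long as $T_i$ has at least $8s^3$ leaves, we proceed as follows. For some
sign $\sigma$, at least $4s^3$ of the leaves are $\sigma$-neighbours of the
vertices to which they are attached. Delete $k_i=4s^3$ such leaves to form
$T_{i+1}$. Let $K_i$ be given by Lemma~\ref{leaves}, applied to $U_i$ with
$M=k_i$ and $\eps=1/s$. Any copy of $T_{i+1}$ in $D[U_{i+1}]$ could be extended
greedily, using vertices of $K_i$, to a copy of $T_i$. So there is no such copy.
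The set $K_i$ is $\big((2+27/s)k_i,\;2e^{-s}|D|\big)$-colourable.

Once the tree has fewer than $8s^3$ leaves, fix one of its vertices as a root.
While $T_i$ has a leaf other than the root, walk from this leaf towards the root,
and stop at the first vertex $v_0$ which is the root or has degree at least
three. Let $v_0,v_1,\dots,v_{k_i}$ be the path from $v_0$ to the leaf, and let
$\pi$ be its pattern. Delete $v_1,\dots,v_{k_i}$ to form $T_{i+1}$, and let $K_i$
be given by Lemma~\ref{path}, applied to $\pi$ and $U_i$. Since $K_i$ is
$\pi$-absorbing in $U_i$, there is no copy of $T_{i+1}$ in $D[U_{i+1}]$. Each
step of this kind reduces the number of leaves other than the root by one. So
after fewer than $8s^3$ such steps we reach a tree $T_m$ with a single vertex.

\subsection{Colouring the digraph}

As $D[U_m]$ contains no copy of $T_m$, the set $U_m$ is empty. Thus the sets
$K_i$ partition $V(D)$. Since $\sum_ik_i=n-1$, we find that $V(D)$ is
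$(q,x)$-colourable, where
$$q=\Big(2+\frac{27}s\Big)n+8s^{25}\le\Big(2+\frac{35}s\Big)n
\qquad\text{and}\qquad
x=\frac{25|D|}s+4ne^{-s}|D|\le\frac{26|D|}s.$$
For large $n$ we have $35/s\le n^{-1/30}$, which completes the proof of
Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{cor}}

Let $\delta=n^{-1/30}$, and let $D$ be a non-empty digraph which contains no copy
of $T$. Theorem~\ref{main} gives
$$(1-\delta)|D|\le(2+\delta)\alpha(D)n
\qquad\text{and}\qquad
\chi(D)\le(2+\delta)n+\delta|D|.$$
For large $n$, the first inequality implies (1). The second implies (2), as
$\delta n^{41/40}=o(n)$.

For (3), suppose that there is no monochromatic copy of $T$. By (1), for any
colour $i$, every non-empty set $S$ of vertices has a subset of size greater than
$|S|/((2+\eps)n)$ which spans no edge of colour $i$. Applying this for
$i=1,\dots,q$ in turn, we obtain a set of more than one vertex which spans no
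edge at all. This is impossible in a tournament.\qed

\end{document}
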